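\documentclass{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\mult}{Mult}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sch}{Sch}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\frS}{\mathfrak S}
\newcommand{\frT}{\mathfrak T}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\und}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Schurity criterion for circulant S-rings]{An elementary proof of the schurity criterion\\ for circulant S-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdokimov and Ponomarenko proved that the schurian closure of a quasidense S-ring over a cyclic group is an
algebraic fusion of its coset closure, and derived from this a schurity criterion in terms of multipliers.
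We give a short proof of both theorems. The coset closure is written down explicitly, a multiplier is turned
into an automorphism by a formula in base~$p$ digits, and a multiplier is read off from any automorphism.
Only the classical facts of Schur and Wielandt are assumed. In particular, the proof uses neither the Leung--Man
classification nor the theory of generalized wreath products.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite cyclic group, written additively. For $X\subset G$ let $\und X$ be the formal sum of the elements
of $X$ in the group ring $\mZ G$. A subring $\cA$ of $\mZ G$ is a (circulant) {\it S-ring} over~$G$ if it is spanned by
the elements $\und X$, where $X$ ranges over a partition of $G$ which has $\{0\}$ as a class and is invariant under
$x\mapsto -x$. The classes are the {\it basic sets} of~$\cA$. Schur observed that if a permutation group on $G$ contains
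the translations, then the orbits of its stabilizer of~$0$ are the basic sets of an S-ring. The S-rings arising in this
way are {\it schurian}, and the least schurian S-ring containing $\cA$ is its {\it schurian closure} $\sch(\cA)$.\medskip

Circulant S-rings were classified by Leung and Man~\cite{LM96,LM98}, and non-schurian ones were found by Evdokimov and
Ponomarenko~\cite{EP01}. The question of which circulant S-rings are schurian reduces to the {\it quasidense} ones,
that is, to those whose primitive sections have prime order \cite[Theorem~3.4]{EKP}. For these it was answered
in~\cite{EP16} with the help of the following notion.

\begin{definition}
A coset S-ring is an S-ring whose basic sets are cosets of subgroups. For a quasidense S-ring $\cA$ over $G$, intersecting
the coset S-rings $\cC\ge\cA$ over $G$ gives an S-ring $\cA_0$, the coset closure of~$\cA$.
\end{definition}

A {\it similarity} of an S-ring is a ring automorphism permuting the elements $\und X$ with $X$ basic. Let $\Phi_0$ be
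the group of those similarities of $\cA_0$ which fix $\cA$ elementwise, and $(\cA_0)^{\Phi_0}$ its ring of invariants.
The main result of~\cite{EP16} is as follows.

\begin{theorem}[{\cite[Theorem~1.2]{EP16}}]\label{main1}
The equality $\sch(\cA)=(\cA_0)^{\Phi_0}$ holds for every quasidense circulant S-ring $\cA$. Hence the schurity
of $\cA$ is equivalent to $\cA=(\cA_0)^{\Phi_0}$.
\end{theorem}

The criterion also has an arithmetic form (the terms related to sections are recalled in Section~\ref{s2}). Let $\frS_0$
consist of the $\cA_0$-sections $S$ with $(\cA_0)_S=\mZ S$. These turn out to be $\cA$-sections. Write $\aut_\cA(S)$ for
the group of those $\sigma\in\aut(S)$ which fix each basic set of $\cA_S$. We identify an automorphism of $S$ with the integer,
defined modulo~$|S|$, by which it multiplies. A family $m=\{m_S\}_{S\in\frS_0}$ with $m_S\in\aut(S)$ will be called
{\it consistent} if
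$$
m_T\equiv m_S\pmod{|T|}
$$
whenever $T$ is projectively equivalent to a subsection of~$S$. It is a {\it multiplier} of $\cA$ if, in addition,
$m_S\in\aut_\cA(S)$ for all~$S$. The multipliers form a group $\mult(\cA)$.

\begin{theorem}[{\cite[Theorem~1.3]{EP16}}]\label{main2}
For a quasidense circulant S-ring $\cA$ to be schurian, it is necessary and sufficient that for each $S\in\frS_0$
\begin{enumerate}
\item $\cA_S$ be cyclotomic, i.e. its basic sets be the orbits of a subgroup of $\aut(S)$,
\item the homomorphism $\mult(\cA)\to\aut_\cA(S)$, $m\mapsto m_S$, be onto.
\end{enumerate}
\end{theorem}

Our aim is a simpler proof of these two theorems. The proof in~\cite{EP16} is the only earlier one we know of; for
later applications of its machinery see \cite{EPs,WRP}. It starts from the Leung--Man classification and develops a theory
of lifting generalized wreath decompositions from a section to the whole group. This theory drives a series of inductions,
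which show that coset S-rings are schurian and separable, that a relative version of the coset closure commutes with
restriction, and that multipliers correspond to similarities. It also needs duality, the schurity criterion for
generalized wreath products from~\cite{EP12}, and a deep existence theorem \cite[Theorem~3.5]{EKP}: every schurian
quasidense S-ring comes from a group acting affinely on all sections with trivial radical.\medskip

None of this is used below. We compute the orbits of the stabilizer of $0$ in $\aut(\cA)$ directly, in three steps.
First, the basic sets of $\cA_0$ are obtained as the orbits of some evident automorphisms of $\cA$, which fix a subgroup
pointwise and translate its complement. Second, a multiplier is realized by a permutation that rescales
base~$p$ digits. Such permutations are the {\it generalized multipliers} introduced by Muzychuk~\cite{M04} for the
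isomorphism problem of circulant graphs (see also~\cite{KS}); here this one formula replaces the inductive gluing of
isomorphisms and similarities. Third, given an automorphism $\gamma$ and a point $x$, we find a multiplier that
imitates $\gamma$ at~$x$. Since the multiplier may depend on~$x$, it does no harm that $\gamma$ can be non-affine on sections
of prime order. This is why the existence theorem just mentioned can be dropped.\medskip

Section~\ref{s2} lists the classical facts we take for granted. In Section~\ref{s3} we prove from scratch the two
properties of principal sections that are needed. The first step is made in Section~\ref{s4}, the other two in
Section~\ref{s5}, and Theorems~\ref{main1} and~\ref{main2} are deduced in Section~\ref{s6}. We do not revisit the
applications of Theorem~\ref{main2} to duality and to linear congruences given in~\cite{EP16}.\medskip

{\bf Notation.}
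Throughout, $G$ is a finite cyclic group and $p$ is a prime.

We write $G=G_p\oplus G_{p'}$ and $x=x_p+x_{p'}$, where $G_p$ is the Sylow $p$-subgroup.

The group $\aut(G_p)$ is regarded as the subgroup of $\aut(G)$ acting trivially on~$G_{p'}$.

The Sylow $p$-subgroup $S_p$ of a section $S$ of $G$ is again treated as a section of~$G$.

For $X\subset G$ and $k\in\mZ$ we put $kX=\{kx:\ x\in X\}$ and $\rad(X)=\{g\in G:\ X+g=X\}$.

\section{S-rings and their sections}\label{s2}

\subsection{Basic facts}
For the material of this subsection and the next one see \cite[Ch.~IV]{W}. Let $\cA$ be an S-ring over~$G$. Unions of basic sets
are {\it $\cA$-sets}, and subgroups which are $\cA$-sets are {\it $\cA$-groups}. Let $X$ and $Y$ be $\cA$-sets.
\begin{enumerate}
\item[(S1)] The number of pairs $(u,v)\in X\times Y$ with $u+v=z$ depends only on the basic set containing~$z$. The sets
$X+Y$, $\grp X$ and $\rad(X)$ are $\cA$-sets.
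\item[(S2)] The group $\aut(G)$ permutes the basic sets \cite[Theorem~23.9]{W}.
\item[(S3)] Let $q$ be a power of $p$. If all nonempty fibers of the map $X\to G$, $x\mapsto qx$, have size prime
to~$p$, then $qX$ is an $\cA$-set.
\end{enumerate}
The last statement holds because raising to the power $q$ is additive modulo~$p$, so that $qX$ consists of the elements whose
coefficient in $\und X^{\,q}$ is prime to~$p$.\medskip

If $L\le U$ are $\cA$-groups, then $S=U/L$ is an {\it $\cA$-section}. The images in $S$ of the basic sets lying in $U$ are
the basic sets of an S-ring $\cA_S$. The sections $\grp X/\rad(X)$ with $X$ basic are {\it principal}.
The S-ring $\cA$ is {\it dense} if all subgroups of $G$ are $\cA$-groups. It is {\it quasidense} if $|U/L|$ is prime
whenever $L<U$ are $\cA$-groups with no $\cA$-group strictly between them. Both properties pass to $\cA_S$. In the
quasidense case a maximal chain of $\cA$-groups inside an $\cA$-group of prime power order contains all its subgroups. Therefore
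\begin{enumerate}
\item[(S4)] a quasidense S-ring $\cA$ is dense as soon as all $G_p$ are $\cA$-groups.
\end{enumerate}

\subsection{Automorphisms and similarities}
The group $\aut(\cA)$ consists of the permutations $\gamma$ of $G$ such that $\gamma(x)-\gamma(y)$ and $x-y$ lie in
the same basic set for all $x,y\in G$. We always denote by $\Gamma$ the stabilizer of $0$ in $\aut(\cA)$. By Schur's
observation \cite[Theorem~24.1]{W} the orbits of $\Gamma$ are the basic sets of an S-ring. This S-ring is $\sch(\cA)$, since
a group defining a schurian extension of $\cA$ lies in $\aut(\cA)$. If $\gamma\in\Gamma$ and $H$ is an $\cA$-group,
then $\gamma(x+H)=\gamma(x)+H$. So on each $\cA$-section $S$ we get a permutation $\gamma^S\in\aut(\cA_S)$ fixing~$0$.

A similarity $\varphi$ of $\cA$ induces a permutation $X\mapsto X^\varphi$ of the $\cA$-sets which respects sizes, unions,
intersections and sums. As $G$ has at most one subgroup of each order, $\varphi$ fixes every $\cA$-group.

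\begin{lemma}\label{dense}
Let $\cA$ be dense and $\gamma\in\Gamma$. Then
\begin{enumerate}
\item the elements of a basic set all generate the same subgroup,
\item there is $K\le\aut(G)$ such that $Kg$ is a basic set for every generator $g$ of~$G$,
\item $\gamma(x)=\sum_p\gamma(x_p)$ for all $x\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) holds because each $\grp x$ is an $\cA$-set. The abelian group $\aut(G)$ is regular on the generators, so
(2) follows from (1) and~(S2). Finally, $\gamma(x_p)\in G_p$ and $\gamma(x)-\gamma(x_p)\in G_{p'}$, whence
$\gamma(x)_p=\gamma(x_p)$.
\end{proof}

\subsection{Projective equivalence}
A {\it subsection} of $U/L$ is a section $U'/L'$ with $L\le L'\le U'\le U$. {\it Projective equivalence} is the equivalence
relation on the sections of $G$ generated by $W/(W\cap H)\sim(W+H)/H$, where $W,H\le G$.

For $H\le G$ let $D(H)$ be the set of prime powers $q>1$ dividing~$|H|$. This set determines $H$, and $D$ takes sums and
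intersections of subgroups to unions and intersections. Put $D(U/L)=D(U)\setminus D(L)$, and write $T\sqsubseteq S$ if
$D(T)\subset D(S)$.

\begin{lemma}\label{proj}
A section $T=V/M$ is projectively equivalent to a subsection of $S=U/L$ if and only if $T\sqsubseteq S$. In this case
\begin{equation}\label{e1}
V=(U\cap V)+M\quad\text{and}\quad V\cap L\le M.
\end{equation}
\end{lemma}
\begin{proof}
Projective equivalence preserves $D$, and passing to a subsection can only decrease it. Conversely, let $T\sqsubseteq S$.
Then $D(T)$ lies in $D(U)$ and misses $D(L)$, which is~\eqref{e1}. With $W=U\cap V$ this gives
$T\sim W/(W\cap M)\sim(W+L)/((W\cap M)+L)$, and the last section is a subsection of~$S$.
\end{proof}

By \eqref{e1}, every element of $T$ has a representative in $U\cap V$. This allows us to move information from $S$ to~$T$.

\begin{lemma}\label{transfer}
Let $T=V/M$ and $S=U/L$ be $\cA$-sections with $T\sqsubseteq S$, and let $w\in U\cap V$ and $k\in\mZ$.
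\begin{enumerate}
\item If $\cA_S=\mZ S$, then $\cA_T=\mZ T$, and a similarity of $\cA$ taking $w+L$ to $kw+L$ takes $w+M$ to $kw+M$.
\item If $\gamma\in\Gamma$ and $\gamma(w)\in kw+L$, then $\gamma(w)\in kw+M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e1} we have $w+M=((w+L)\cap V)+M$ for every $w\in U\cap V$, and (1) follows. In~(2) the element
$\gamma(w)-kw$ lies in $V\cap L\le M$.
\end{proof}

\section{Principal sections}\label{s3}

The two theorems of this section are known consequences of the structure theory of circulant S-rings,
see \cite[Theorem~3.1]{EKP} and \cite[Section~6]{EP02}. We give direct proofs. Both use the following remark.

\begin{lemma}\label{units}
Let $|G_p|=p^a$ with $a\ge2$, let $P\le G$ have order $p$, and let $K\le\aut(G_p)$. Suppose that $x+P\not\subset Kx$ for some $x\in G$
with $\grp{x_p}=G_p$. Then $1+p^{a-1}\notin K$, and the elements of $K$ are pairwise distinct modulo $p$ if $p$ is odd,
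and modulo $4$ if $p=2$.
\end{lemma}
\begin{proof}
The orbit of $x$ under the powers of $1+p^{a-1}$ is $x+P$, so this unit is not in~$K$. The units congruent to $1$ modulo $p$
(modulo $4$ if $p=2$) form a cyclic $p$-group, and each nontrivial subgroup of it contains $1+p^{a-1}$.
\end{proof}

\subsection{Density}
The next lemma is valid for any S-ring $\cA$ over~$G$.

\begin{lemma}\label{hall}
Let $P$ be an $\cA$-group of order $p$ and $X$ a basic set with $P\not\le\rad(X)$. Then $\grp X_{p'}$ is an $\cA$-group.
\end{lemma}
\begin{proof}
We use induction on $|\grp X|$. We may assume that $p$ divides this number, and then that $\grp X=G$. Let $|G_p|=p^a$.
By (S1) the number $|X\cap(x+P)|$ is the same for all $x\in X$, and by the hypothesis it is less than~$p$. So $pX$ is an
$\cA$-set by~(S3), and $pG=\grp{pX}$ is a proper $\cA$-group. It does not contain $X$, hence it misses~$X$. Thus
$\grp{x_p}=G_p$ for all $x\in X$. If $K$ is the stabilizer of $X$ in $\aut(G_p)$, then (S2) yields
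\begin{equation}\label{e2}
X\cap(x+G_p)=Kx,\qquad x\in X,
\end{equation}
and this set has $|K|$ elements. If $p$ does not divide $|K|$, then $p^aX$ is an $\cA$-set by~(S3). It generates $G_{p'}$,
and we are done.

Let $p$ divide $|K|$. Then $a\ge2$, and Lemma~\ref{units} leaves only one possibility: $p=2$, $a\ge3$, and $K=\{1,k\}$ with
$k\equiv3\pmod4$. Note that for $u\in X$ the automorphism $k$ fixes neither $u$ nor $2u$, because $u_2$ has order at least~$8$.

Take $x\in X$ and put $y=x+kx$. Let $z$ be one of the two elements of $y+P$, and consider the pairs $(u,v)\in X\times X$ with $u+v=z$.
Since $kz=z$, these pairs are permuted by the four-group generated by $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(ku,kv)$. By the above
note, neither generator fixes a pair. So the orbit of $(u,v)$ has size $4$ unless $v=ku$. In the latter case
$2u_{2'}=z_{2'}=2x_{2'}$, whence $u\in\{x,kx\}$ by~\eqref{e2}, and $z=y$. Consequently the number of pairs is $2$ modulo $4$ for
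$z=y$, and $0$ modulo $4$ for $z\ne y$.

By (S1), the basic set $Y$ containing $y$ does not contain $y+P$. Moreover, $y$ lies in the proper $\cA$-group $2G$, so
$\grp Y<G$. By induction $\grp Y_{2'}$ is an $\cA$-group. It contains $2x_{2'}$, and hence $x_{2'}$. The sum of these groups
over all $x\in X$ is~$G_{2'}$.
\end{proof}

From now on $\cA$ is a quasidense S-ring over $G$.

\begin{theorem}\label{principal}
Let $X$ be a basic set and $S=\grp X/\rad(X)$. Then $\cA_S$ is dense. The image of $X$ in $S$ consists of generators and contains
no coset of a nontrivial subgroup.
\end{theorem}
\begin{proof}
Passing to $\cA_S$, we assume that $\grp X=G$ and $\rad(X)=0$. Let $\pi$ be the set of primes which are orders of
$\cA$-groups. By Lemma~\ref{hall}, $G_{p'}$ is an $\cA$-group for each $p\in\pi$. The intersection of these groups contains no
$\cA$-group of prime order, so it is trivial by quasidensity. Thus $\pi$ contains all prime divisors of $|G|$. Each Sylow
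subgroup is an intersection of groups $G_{p'}$, and so $\cA$ is dense by~(S4).

By Lemma~\ref{dense}, $X$ is an orbit of a group $K\le\aut(G)$ on the generators of~$G$. If $g+H\subset X$ with $H\le G$, then
$X=K(g+H)=X+H$, and hence $H=0$.
\end{proof}

\subsection{Linearity}
An element of $\Gamma$ need not act linearly on a Sylow subgroup of prime order. For principal sections this is the only exception.

\begin{theorem}\label{linear}
Let $S$ be a principal section with $|S_p|\ge p^2$, and let $\gamma\in\Gamma$. Then $\gamma^{S_p}\in\aut(S_p)$.
\end{theorem}
\begin{proof}
Again we assume that $S=G$. Then $\cA$ is dense; let $K$ be as in Lemma~\ref{dense}. Identify $G_p$ with the ring
$\mZ/p^a\mZ$, $a\ge2$. For $u,v\in G_p$ distinct modulo $p$ put
$$
k(u,v)=\frac{\gamma(u)-\gamma(v)}{u-v}.
$$
Fix a generator $h$ of $G_{p'}$. Then $u-v+h$ generates $G$, and its basic set $K(u-v+h)$ contains
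$$
\gamma(u+h)-\gamma(v)=k(u,v)(u-v)+\gamma(h).
$$
So some element of $K$ acts on $G_p$ as $k(u,v)$ and takes $h$ to $\gamma(h)$. It follows that all $k(u,v)$ are units lying in a
single coset of $K\cap\aut(G_p)$. By Theorem~\ref{principal}, Lemma~\ref{units} applies to this group. Thus
\begin{equation}\label{e3}
\text{values of $k$ that are congruent modulo $p$ (modulo $4$ if $p=2$) are equal.}
\end{equation}

It suffices to prove that $k(u,u+1)=k(u,u-1)$ for all $u\in G_p$, for then $\gamma(u+1)-\gamma(u)$ is constant.
If $p=2$, the sum of these two odd residues is $\gamma(u+1)-\gamma(u-1)$, which is $2$ modulo $4$ by
Lemma~\ref{dense}(1). So they are congruent modulo~$4$, and \eqref{e3} applies.

Let $p$ be odd, $e=p^{a-1}$ and $v=u\pm1$. Since $e\equiv0$ and $\gamma(u+e)\equiv\gamma(u)$ modulo~$p$, we have
$k(u+e,v)=k(u,v)$ by~\eqref{e3}. Hence
$$
\gamma(u+e)-\gamma(u)=k(u,v)(u+e-v)-k(u,v)(u-v)=k(u,v)\,e.
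$$
The left-hand side does not involve $v$. Therefore $k(u,u+1)\equiv k(u,u-1)$ modulo~$p$, and \eqref{e3} applies once more.
\end{proof}

\section{Coset closure}\label{s4}

For $x\in G$ let $X(x)$ be the basic set containing $x$, and put $U(x)=\grp{X(x)}$ and $R(x)=\rad(X(x))$. Thus $U(x)$ is the
least $\cA$-group containing~$x$. Letting $M$ denote a proper $\cA$-group, we define
$$
N(M)=\bigcap_{y\notin M}R(y),\qquad L(x)=\sum_{M\not\ni x}N(M),\qquad S(x)=U(x)/L(x).
$$
The $\cA$-group $L(x)$ lies in $R(x)$ and depends only on $U(x)$. Hence the cosets $x+L(x)$ form a partition of $G$ which
refines the partition into basic sets. We will show that this is the partition of~$\cA_0$. Another description of $\cA_0$, and
essentially the same description of $\frS_0$ as below, were obtained in \cite[Section~10]{EP16}. The permutations in the next proof
are the usual automorphisms of a generalized wreath product, cf.\ \cite[Section~8.2]{EP16}.

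\begin{lemma}\label{B}
The cosets $x+L(x)$ are the basic sets of an S-ring $\cB\ge\cA$, and each of them lies in one orbit of~$\Gamma$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the group of permutations $\delta$ of $G$ such that $\delta(x)-\delta(y)$ and $x-y$ always lie in the same
class of our partition. Then $\Delta$ contains the translations and is contained in $\aut(\cA)$, and its stabilizer of $0$ preserves each
class. So it is enough to show that this stabilizer is transitive on each class.

Let $M$ be a proper $\cA$-group and $l\in N(M)$. The set $G\setminus M$ is invariant under adding~$l$. So there is a permutation which
fixes $M$ pointwise and adds $l$ to all other elements. It changes a difference $x-y$ only if exactly one of $x,y$ is in~$M$. In that case
$x-y\notin M$, and the change is $\pm l\in L(x-y)$. Thus the permutation belongs to~$\Delta$. An $\cA$-group $M$ not containing $x$ misses
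all of $x+L(x)$, so products of these permutations take $x$ to every element of $x+L(x)$.
\end{proof}

Denote by $\frT$ the class of all $\cA$-sections $S$ such that $\cA_S$ is dense and, for each $p$, there is a principal section $S'$
with $S_p\sqsubseteq S'$. Clearly, $\frT$ is closed under taking subsections.

\begin{lemma}\label{Sx}
For every $x\in G$ we have $S(x)\in\frT$ and $U(x)=\grp x+L(x)$.
\end{lemma}
\begin{proof}
Write $S=U/L$ for $S(x)$. Let $p$ divide $|S|$, and put $q=|U_p|$. Let $V$ be the least $\cA$-group with $q\in D(V)$, and $M$ the
greatest $\cA$-group with $q\notin D(M)$. Then $V\le U$ and $x\notin M$, so that $N(M)\le L$.

Take any $r\in D(V)\setminus D(L)$. Since $r\notin D(N(M))$, there is $y\notin M$ with $r\notin D(R(y))$. From $y\notin M$ we get
$q\in D(U(y))$. Let $H/R(y)$ be the Sylow $p$-subgroup of the principal section $U(y)/R(y)$. Then $q\in D(H)$, and $H$ is an $\cA$-group by
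Theorem~\ref{principal}. Hence $V\le H$. So $r\in D(H/R(y))$, and $r$ is a power of~$p$.

This shows that $(V+L)/L=S_p$, so $S_p$ is an $\cA$-section. As $p$ was arbitrary, $\cA_S$ is dense by~(S4). Now take for $r$ the least
element of $D(S_p)$. The relations $r\notin D(R(y))$ and $q\in D(U(y))$ say that $S_p\sqsubseteq U(y)/R(y)$. Thus $S\in\frT$. Finally,
$\grp x+L$ is an $\cA$-group by the density of $\cA_S$, and so it equals~$U$.
\end{proof}

\begin{theorem}\label{closure}
We have $\cA_0=\cB$ and $\frS_0=\frT$.
\end{theorem}
\begin{proof}
Let $\cC\ge\cA$ be a coset S-ring. The basic set of $\cC$ containing $x$ is a coset $x+H\subset X(x)$, and $H\le R(x)$ by
Theorem~\ref{principal}. So the generator $x+R(x)$ of $U(x)/R(x)$ is a $\cC$-set, and by (S1) so are all its multiples. Thus
$\cC_S=\mZ S$ for all principal sections $S$ of~$\cA$. By Lemma~\ref{transfer}(1), applied to $\cC$, the same holds for the Sylow subgroups
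of any section in~$\frT$. Using (S1) again, we get
$$
\cC_S=\mZ S,\qquad S\in\frT.
$$
For $S=S(x)$ this shows that $x+L(x)$ is a $\cC$-set. Hence $\cC\ge\cB$. Since $\cB$ is itself a coset S-ring containing $\cA$, we
conclude that $\cA_0=\cB$ and $\frT\subset\frS_0$.

Conversely, let $U/L\in\frS_0$ and $U=\grp x$. The $\cB$-set $x+L$ contains $x+L(x)$, so $L(x)\le L\le U$. Then $U=U(x)$ by Lemma~\ref{Sx}.
Thus $U/L$ is a subsection of $S(x)$ and belongs to~$\frT$.
\end{proof}

\section{Multipliers}\label{s5}

For a consistent family $m$ and $x\in G$ put
$$
m[x]=m_{S(x)}x+L(x).
$$
This set depends only on $m$ and the basic set $x+L(x)$ of $\cA_0$. It is itself a basic set of $\cA_0$: we can represent $m_{S(x)}$ by an
integer $k$ prime to $|G|$, and then $U(kx)=U(x)$ and $L(kx)=L(x)$. Since $X(x)$ is a union of $L(x)$-cosets, every multiplier satisfies
\begin{equation}\label{e4}
m[x]\subset X(x)\quad\text{for all}\quad x\in G.
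\end{equation}

\subsection{From multipliers to automorphisms}
The permutation constructed in the following theorem is a generalized multiplier in the sense of Muzychuk~\cite{M04}.

\begin{theorem}\label{realize}
Let $m$ be a consistent family satisfying~\eqref{e4}. Then
\begin{enumerate}
\item there is $f\in\Gamma$ with $f^S=m_S$ for all $S\in\frS_0$; in particular, $m\in\mult(\cA)$,
\item there is $\varphi\in\Phi_0$ with $(x+L(x))^\varphi=m[x]$ for all $x\in G$.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct a permutation $f$ of $G$ such that $f(0)=0$ and
\begin{equation}\label{e5}
f(x)-f(y)\in m_S(x-y)+L\quad\text{whenever}\quad S=U/L\in\frS_0,\ \ x-y\in U.
\end{equation}
It will act on each Sylow subgroup separately, so it is enough to define it and to check \eqref{e5} on $G_p=\mZ/p^a\mZ$.

For a section $S=U/L$ write $U_p=p^bG_p$ and $L_p=p^cG_p$ with $0\le b\le c\le a$, and put $I(S)=\{b,\dots,c-1\}$. For $0\le i<a$ choose
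$T_i\in\frS_0$ such that $i\in I(T_i)$ and $\max I(T_i)$ is as large as possible, and let the integer $k_i$ represent $m_{T_i}$. (If there is
no such section, let $k_i=1$.) Then $k_i$ is prime to $p$, and
\begin{equation}\label{e6}
k_i\equiv m_S\pmod{p^{c-i}}\quad\text{for all}\quad S\in\frS_0,\ \ i\in I(S).
\end{equation}
Indeed, the subsection $T$ of $S_p$ with $I(T)=\{i,\dots,c-1\}$ has order $p^{c-i}$, belongs to $\frS_0$, and satisfies $T\sqsubseteq S$ and
$T\sqsubseteq T_i$. So both sides are congruent to~$m_T$. Now define
$$
f\Big(\sum_{i=0}^{a-1}u_ip^i\Big)=\sum_{i=0}^{a-1}k_iu_ip^i,\qquad 0\le u_i<p.
$$
If $i$ is the lowest position at which the digits of $u$ and $v$ differ, then $f(u)\not\equiv f(v)$ modulo $p^{i+1}$. So $f$ is a permutation.
If $u-v\in p^bG_p$, then $u_i=v_i$ for $i<b$, and \eqref{e6} gives
$$
f(u)-f(v)=\sum_{i\ge b}k_i(u_i-v_i)p^i\equiv m_S(u-v)\pmod{p^c}.
$$
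This proves~\eqref{e5}.

Taking $S=S(x-y)$ in \eqref{e5}, we obtain $f(x)-f(y)\in m[x-y]\subset X(x-y)$. Thus $f\in\Gamma$, and \eqref{e5} with $y=0$ gives~(1).
We also see that $f$ maps the relation $\{(x,y):\ x-y\in z+L(z)\}$ into the relation $\{(x,y):\ x-y\in m[z]\}$, and hence onto it, since
they have the same size. The adjacency matrices of these relations form the standard basis of $\cA_0$ in the regular representation of $\mZ G$.
So conjugation by $f$ is a similarity $\varphi$ of $\cA_0$ taking $z+L(z)$ to $m[z]$. By \eqref{e4} it belongs to~$\Phi_0$.
\end{proof}

\subsection{From automorphisms and similarities to multipliers}
We now reverse both parts of Theorem~\ref{realize}.

\begin{theorem}\label{extract}
Given $\gamma\in\Gamma$ and $x\in G$, there is $m\in\mult(\cA)$ with $\gamma(x)\in m[x]$.
\end{theorem}
\begin{proof}
For each $q\in D(G)$ choose an element $g_q\in G$ of order $q$, in such a way that all nonzero components $x_p$ of $x$ are among the chosen
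elements. Let $S=U/L\in\frS_0$. We claim that there is a unique $m_S\in\aut(S)$ with
\begin{equation}\label{e7}
\gamma(g_q)\in m_Sg_q+L\quad\text{for all}\quad q\in D(S).
\end{equation}
Uniqueness is clear, because the images of these $g_q$ generate~$S$. Existence can be checked for each nontrivial $S_p$ separately. If $|S_p|=p$,
then only one $q$ is involved, and $\gamma^S$ takes the generator $g_q+L$ of $S_p$ to a generator. Let $|S_p|\ge p^2$. By Theorem~\ref{closure}
we have $S_p\sqsubseteq S'_p$ for a principal section $S'$. By Theorem~\ref{linear}, $\gamma$ acts on $S'_p$ as multiplication by a unit,
and by Lemma~\ref{transfer}(2) it does so on~$S_p$. The claim is proved.

If $T\in\frS_0$ and $T\sqsubseteq S$, then by Lemma~\ref{transfer}(2) the integer $m_S$ satisfies the conditions \eqref{e7} written for~$T$.
By uniqueness, the family $m=\{m_S\}$ is consistent.

Let $g$ be the sum of the elements $g_{|U_p|}$ over the primes $p$ dividing~$|S|$. Then $g+L$ generates~$S$. From \eqref{e7} and
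Lemma~\ref{dense}(3), applied to $\cA_S$, we get
\begin{equation}\label{e8}
\gamma(g)\in m_Sg+L.
\end{equation}
So $m_S$ keeps one generator of $S$ in its basic set. By Lemma~\ref{dense}(2) it does the same for all generators. Since $z+L(z)$ generates
$S(z)$ for every $z\in G$ (Lemma~\ref{Sx}), condition \eqref{e4} holds. Thus $m\in\mult(\cA)$ by Theorem~\ref{realize}.

Finally, let $S=S(x)$, so that $x+L$ generates $S$. If $p$ divides $|S|$, then $x_p$ generates $U_p$, and hence $x_p=g_{|U_p|}$. Otherwise
$x_p\in L$. Therefore $x+L=g+L$, and \eqref{e8} yields $\gamma(x)\in m[x]$.
\end{proof}

\begin{lemma}\label{sim}
Given $\varphi\in\Phi_0$, there is $m\in\mult(\cA)$ such that $(x+L)^\varphi=m_Sx+L$ for all $S=U/L\in\frS_0$ and $x\in U$.
\end{lemma}
\begin{proof}
The $L$-cosets in $U$ are the $\cA_0$-sets $Y\subset U$ with $Y+L=Y$ and $|Y|=|L|$. So $\varphi$ permutes them. It respects sums, and hence acts
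as some $m_S\in\aut(S)$. The family $m$ is consistent by Lemma~\ref{transfer}(1), applied to~$\cA_0$. Since $\varphi$ fixes $X+L$ for each
basic set $X\subset U$ of $\cA$, we have $m_S\in\aut_\cA(S)$.
\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}\label{s6}

\begin{proof}[Proof of Theorem~\ref{main1}]
We show that for every $x\in G$
\begin{equation}\label{e9}
\{\gamma(x):\ \gamma\in\Gamma\}=\bigcup_{m\in\mult(\cA)}m[x]=\bigcup_{\varphi\in\Phi_0}(x+L(x))^\varphi .
\end{equation}
The orbit on the left is contained in the middle set by Theorem~\ref{extract}. Conversely, each $m[x]$ meets this orbit by
Theorem~\ref{realize}(1), and so lies in it by Lemma~\ref{B}. The second equality follows from Theorem~\ref{realize}(2) and Lemma~\ref{sim}.
The two outer sets in \eqref{e9} are the basic sets containing $x$ of $\sch(\cA)$ and of $(\cA_0)^{\Phi_0}$, respectively. Hence these S-rings
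coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $S=U/L\in\frS_0$ put $K_S=\{m_S:\ m\in\mult(\cA)\}$. This is a subgroup of $\aut_\cA(S)$.

Suppose that $\cA$ is schurian. Let $x\in U$ and $y\in X(x)$. The $\cA_0$-set $x+L$ contains $x+L(x)$. So by \eqref{e9} and Lemma~\ref{sim} we have
$y\in(x+L)^\varphi=m_Sx+L$ for some $\varphi\in\Phi_0$ and $m\in\mult(\cA)$. Thus the basic sets of $\cA_S$ are the orbits of $K_S$, which gives
condition~(1). Moreover, any element of $\aut_\cA(S)$ agrees on a generator of $S$ with an element of $K_S$, and hence equals it. This gives
condition~(2).

Conversely, suppose that both conditions hold. Let $x\in G$ and $S=S(x)$. The basic sets of $\cA_S$ are the orbits of $\aut_\cA(S)=K_S$. Since
$X(x)$ is a union of $L(x)$-cosets, it is therefore the union of the sets $m[x]$, $m\in\mult(\cA)$. By \eqref{e9} it is an orbit of $\Gamma$,
and so $\cA$ is schurian.
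\end{proof}

\end{document}
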